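# Mesons in Gauge/Gravity Duals at Finite 't Hooft Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the first string correction to the meson spectrum of the D3/D7 system, in the planar probe limit and for every supermultiplet of D7 brane fluctuations. There is no correction at relative order $\lambda^{-1/2}$, and the correction at order $1/\lambda$ is obtained in closed form. It lowers all the masses and lifts the accidental $SO(5)$ degeneracy. The lightest meson has $M^2=\frac{32\pi^2m^2}{\lambda}\big(1-\frac{28\pi^2}{5\lambda}+\dots\big)$, with $m$ the quark mass. We do not need the higher-derivative D7 brane action, which is not completely known. Its effect reduces to a few numbers, which we fix using a classical string, the known four-point function of the massless theory, and a new sum rule for the flavour current that holds at all values of $\lambda$.

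## 1 Introduction

The AdS/CFT correspondence [1] turns bound state problems in strongly coupled gauge theory into problems of classical field theory. Quarks are included by placing D7 brane probes in $AdS_5\times S^5$ [2], and mesons are the small oscillations of these branes. Kruczenski, Mateos, Myers and Winters [3] found their masses to be

$$M^2=\frac{16\pi^2m^2}{\lambda}(k+1)(k+2),\qquad k=n+\ell . \tag{1.1}$$

Here $n$ is the radial excitation number and $\ell$ labels a representation of the global $SO(4)$. This spectrum is the central result reviewed by Erdmenger, Evans, Kirsch and Threlfall [4], and it underlies their discussion of chiral symmetry breaking and finite temperature. We use $\lambda=4\pi g_sN$, which is $4\pi$ times the coupling $g_sN$ of [4].

Equation (1.1) holds at infinite coupling. Any comparison with QCD involves lowering the coupling, and the resulting errors have not been under control [4]. Moreover (1.1) depends only on $n+\ell$, so that the mesons fill representations of an $SO(5)$ which is not a symmetry of the theory. It was suggested in [3] that this is special to large $N$ and large $\lambda$.

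Much has since been learnt about finite coupling in the *massless* theory. Localization [5] constrains the four-point function of the flavour current multiplet [6,7]. String corrections to this function have been computed [8,9], and it has been studied with the planar bootstrap [10]. For massive quarks, the sphere free energy has been matched to the probe brane at leading order [11], and the bound states are understood at weak coupling [12]. Finite-coupling results also exist for a different system, the Coulomb branch of $\mathcal N=4$ theory [13,14]. We are not aware of any computation of a string correction to (1.1). A direct approach would need all four-derivative corrections to the Dirac-Born-Infeld (DBI) action in a five-form background, of which only parts are known (see for example [15]).

In this paper we avoid that difficulty. Our result, at fixed $n$ and $\ell$, is

$$M^2(n,\ell)=\frac{16\pi^2m^2}{\lambda}(k+1)(k+2)\left[1-\frac{\pi^2}{\lambda}\,\kappa_{n\ell}+O(\lambda^{-3/2})\right], \tag{1.2}$$

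$$\kappa_{n\ell}=(2k^2+6k+7)\left[1-\frac{(2\ell+1)(2\ell+3)}{3(2k+1)(2k+5)}\right]. \tag{1.3}$$

The idea of fixing string corrections by combining flat-space information with localization is taken from the work on conformal correlators [6–8]. We apply it here to the poles of a non-conformal theory.

We work within the usual framework of gauge/gravity duality. In particular we assume that the tree-level D7 brane action has a local, covariant derivative expansion in $\alpha'$, and that states with large quantum numbers are described by classical strings.

The plan of the paper is the following. In section 2 we recall the leading-order results. In section 3 we find the most general correction to the fluctuation equation and determine its momentum-dependent part. In section 4 we fix the remainder from the gauge theory. Section 5 contains the spectrum and a check, and we conclude in section 6.

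## 2 Mesons in the D3/D7 system

### 2.1 The probe brane spectrum

We consider $\mathcal N=4$ $SU(N)$ theory with one fundamental hypermultiplet, at leading order in $1/N$. We set the AdS radius to one, so that $\alpha'=\lambda^{-1/2}$. The metric is

$$ds^2=r^2dx^2+\frac{dy^2+dz\,d\bar z}{r^2},\qquad r^2=\rho^2+|z|^2,\qquad \rho=|y|,\quad y\in\mathbb R^4 .$$

The D7 brane lies at $z=L\equiv2\pi m/\sqrt\lambda$.

Each meson supermultiplet contains exactly one vector, in the $(\frac\ell2,\frac\ell2)$ of $SO(4)$ [3]. It is therefore enough to study

$$A_\mu=\epsilon_\mu\,\phi(y)\,e^{ip\cdot x},\qquad \epsilon\cdot p=0,\qquad M^2=-p^2 .$$

By Lorentz invariance this mode does not mix with other fluctuations of the brane at any order in $\alpha'$. We will show that through order $1/\lambda$ its action can be written as

$$S=\int d^4y\left[(\partial\phi)^2-\frac{M^2}{r^4}\,V(\sigma,E)\,\phi^2\right],\qquad \sigma=\frac{L^2}{r^2},\quad E=\frac{M^2}{r^2}. \tag{2.1}$$

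The DBI action $S_0$ corresponds to $V=1$.

The metric $4L^2dy^2/r^4$ is that of a unit four-sphere, with polar angle given by $\sigma=\frac12(1+\cos\vartheta)$. For $\psi=r^2\phi$ the equation of motion becomes

$$(-\nabla^2_{S^4}+2)\,\psi=\frac{M^2}{4L^2}\,V\psi . \tag{2.2}$$

For $V=1$ the solutions are the harmonics $\sin^\ell\!\vartheta\;C_n^{(\ell+3/2)}(\cos\vartheta)\,\mathcal Y^\ell(S^3)$. Their eigenvalues $(k+1)(k+2)$ give (1.1). A small change in $V$ shifts the masses by

$$\delta M^2/M^2=-\langle V-1\rangle , \tag{2.3}$$

where the average is taken in the corresponding harmonic.

We will need two such averages. We have $\langle\cos\vartheta\rangle=0$. The Gegenbauer recursion relation gives

$$\langle\cos^2\vartheta\rangle=\frac{n(n+2\ell+2)}{(2k+1)(2k+3)}+\frac{(n+1)(n+2\ell+3)}{(2k+3)(2k+5)} .$$

Hence

$$\langle\sigma\rangle=\frac12,\qquad \langle\sigma^2\rangle=\frac18\left[3-\frac{(2\ell+1)(2\ell+3)}{(2k+1)(2k+5)}\right]. \tag{2.4}$$

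### 2.2 The current correlator

The $\ell=0$ mode is dual to the flavour current. We write the quadratic generating functional for this current as $\frac{N}{16\pi^2}\int F_{\mu\nu}\Pi F^{\mu\nu}$. For free hypermultiplets,

$$\Pi(Q)-\Pi(0)=-\frac12\int_0^1dx\,\log\left[1+x(1-x)\frac{Q^2}{m^2}\right], \tag{2.5}$$

with $Q$ the Euclidean momentum.

In the interacting theory we define two scheme-independent quantities $c$ and $d$ by the large $Q$ expansion

$$\Pi(Q)-\Pi(0)=-\log\frac Qm+1-c(\lambda)-d(\lambda)\frac{m^2}{Q^2}+\dots \tag{2.6}$$

The coefficient of the logarithm is the flavour central charge, which does not depend on $\lambda$. From (2.5) we have $c(0)=0$.

On the gravity side we set $M^2=-Q^2$. We take the regular solution with $\phi=1$ at a cut-off $\rho=\Lambda$, and obtain

$$Q^2\,\Pi(Q)=\int_0^\Lambda d\rho\,\rho^3\left[\phi'^2+\frac{Q^2}{r^4}V\phi^2\right]. \tag{2.7}$$

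For $V=1$ this gives $\Pi(0)=\log(\Lambda/L)-\frac12$. At large $Q$ the solution is $\phi=\tau K_1(\tau)$ with $\tau=Q/\rho$, and $\Pi\to\log(2\Lambda/Q)-\gamma$, where $\gamma$ is Euler's constant.

## 3 D7 brane fluctuations beyond the DBI action

### 3.1 Counting derivatives

The background $AdS_5\times S^5$ receives no $\alpha'$ corrections [16]. At relative order $\alpha'^j$, the quadratic action for the gauge field contains $2j+2$ derivatives, where the five-form counts as one derivative.

Let $w=(y,z)\in\mathbb R^6$ and $\hat w=w/r$, and use the orthonormal frame $r\,dx^\mu$, $dw^I/r$. This frame has the following properties.

- The projectors tangent and normal to the brane are constant.
- The spin connection and the five-form are linear in $\hat w$.
- The frame derivative $r\partial_I$ raises the degree of a polynomial in $\hat w$ by at most one.

Each derivative in the action therefore supplies $p_\mu/r$, or $r\partial_i$ acting on $\phi$, or a factor at most linear in $\hat w$. The frame components of the gauge field are $\epsilon_\mu\phi/r$, and the induced metric has unit determinant.

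Lorentz and $SO(4)\times SO(2)$ invariance require these factors to be contracted in pairs. The correction thus has the form

$$\delta S=\lambda^{-j/2}\int\frac{d^4y}{r^2}\;\phi\,P(\sigma,E,D,r^2\Delta)\,\phi,\qquad \deg P\le j+1, \tag{3.1}$$

where $P$ is a polynomial, $D=y\cdot\partial$ and $\Delta=\partial\cdot\partial$. We need $j=1,2$.

The embedding may also be corrected. The same counting gives

$$\Delta\,\delta z=\lambda^{-j/2}\,\frac{L}{r^2}\,\tilde P(\sigma),\qquad \deg\tilde P\le j .$$

A constant term in $\tilde P$ would give $\delta z\sim L\log\rho$, which is a running quark mass. A linear term would give $\delta z\sim L^3\rho^{-2}\log\rho$, which is a logarithmically divergent quark condensate. Supersymmetry forbids both.

Since $\Delta\sigma=-8\sigma^2/r^2$, the only remaining possibilities are $\delta z\propto L$ and, for $j=2$, $\delta z\propto L\sigma$. These change the factor $r^{-4}$ in $S_0$ by relative amounts proportional to $\sigma$ and $\sigma^2$. They are therefore already contained in (3.1).

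### 3.2 Field redefinitions

We describe the case $j=2$. For $j=1$ all degrees are lower by one, and the second-order effect of the redefinitions is again of the form (3.1).

Terms proportional to the leading equation of motion, $r^2\Delta\phi=-E\phi$, are removed by redefining $\phi$. This eliminates $\Delta$ from $P$.

Next we integrate by parts. The adjoint of $D$ in the measure $d^4y/r^2$ is $-D-2-2\sigma$, so this does not raise the degree. A term of odd order in $D$ reduces to terms of lower order. We are left with

$$\delta S=\frac1\lambda\int\frac{d^4y}{r^2}\Big[(q_0+q_1\sigma+q_2E)(D\phi)^2+U(\sigma,E)\,\phi^2\Big],\qquad \deg U\le3 . \tag{3.2}$$

Now take $\delta\phi=gD\phi$, with $g=\sigma$ or $g=E$. The leading action changes by

$$\delta S_0=\int d^4y\left[-\frac{4g}{r^2}(D\phi)^2-2g\sigma(\partial\phi)^2+(6\sigma-2)\frac{gE}{r^2}\phi^2\right].$$

Up to the equation of motion we have $\int f(\partial\phi)^2=\int(\frac12\Delta f+fE/r^2)\phi^2$. Also $r^2\Delta(g\sigma)=8g\sigma(1-3\sigma)$. The last two terms therefore only change $U$, and we may set $q_1=q_2=0$.

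Finally, $\delta\phi=(D+1)\phi$ gives

$$\delta S_0=\int\frac{d^4y}{r^2}\,(4\sigma-2)E\,\phi^2 .$$

We use this to remove the monomial $E$ from $U$.

These steps also produce surface terms at the cut-off. Such terms rescale a correlator or add contact terms polynomial in $L$ and $Q$. They do not affect the masses, and they do not affect $c$ and $d$ once the logarithm in (2.6) is normalized.

### 3.3 Constraints from supersymmetry

Write $U(\sigma,0)=\sum_{i=0}^3u_i\sigma^i$. For $L=M=0$, the solutions $\rho^\nu\mathcal Y^\ell$ satisfy

$$(1+q_0/\lambda)\,\nu(\nu+2)=\ell(\ell+2)+u_0/\lambda .$$

The dual operators lie in half-BPS multiplets, so their dimensions are protected and $\nu=\ell$ for all $\ell$. Hence $q_0=u_0=0$.

Now let $L\neq0$. The vector operator is obtained from the primary of its multiplet by acting with two supercharges. Up to contact terms, its transverse correlator is therefore $Q^2$ times that of the primary. The latter is finite at $Q=0$, since the mesons are massive. The vector correlator at $Q=0$ can thus contain no $\log L$.

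On the other hand, we can evaluate (3.2) at $M=0$ on the leading solution $\rho^\ell\mathcal Y^\ell$. The logarithmic term is proportional to

$$L^{2\ell+2}\log\frac\Lambda L\;\sum_i(-1)^i\binom{\ell+1}{i}u_i .$$

Taking $\ell=0,1,2$ in turn gives $u_1=u_2=u_3=0$.

So $U$ is divisible by $E$. This establishes (2.1), with

$$V=1+\frac{a'\sigma+b'E}{\sqrt\lambda}+\frac{a_1\sigma+a_2\sigma^2+b_0E+b_1\sigma E+b_2E^2}{\lambda}+O(\lambda^{-3/2}). \tag{3.3}$$

The coefficients are pure numbers. In particular they do not depend on $\ell$, so information about the flavour current will determine the masses of all the other mesons too.

### 3.4 Mesons with large quantum numbers

When $n$ and $\ell$ are of order $\sqrt\lambda$, the meson is a classical string [3,17]. Then $M/m$ is a function of $n/\sqrt\lambda$ and $\ell/\sqrt\lambda$. The relative correction at order $\lambda^{-j/2}$ can therefore grow no faster than $k^j$. Since $E\simeq4k^2\sigma$, we must have $b'=b_2=0$. The coefficients $b_0$ and $b_1$ are classical, and we now compute them.

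At leading order the string is a point moving along a null geodesic of the induced metric $g_{ab}$. This is not a geodesic of the ten-dimensional space. The end points are held on the brane, while the middle of the string is pulled away from it.

Let $\zeta$ be the proper distance from the brane in the direction of this force, and let $K_{ab}=\frac12\partial_\zeta g_{ab}$ be the extrinsic curvature. We write $K=K^{ab}p_ap_b$, where $p_a$ is the eight-dimensional momentum. In conformal gauge, with worldsheet coordinate $0\le\chi\le\pi$, the Hamiltonian is

$$H=\alpha'g^{ab}p_ap_b+\int_0^\pi d\chi\left[\frac{\zeta'^2}{4\pi\alpha'}-\frac{2\alpha'}{\pi}K\zeta\right]+\dots \tag{3.4}$$

The force varies on a worldsheet time scale $\sqrt\lambda/k$. For small $k/\sqrt\lambda$ the profile $\zeta$ follows it adiabatically, and the omitted kinetic and higher terms are suppressed by further powers of $k^2/\lambda$. Forces along the brane are independent of $\chi$. With Neumann boundary conditions they act only on the centre of mass.

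With $\zeta(0)=\zeta(\pi)=0$, the minimum of (3.4) is at $\zeta=2\alpha'^2K\,\chi(\pi-\chi)$. The constraint $H=0$ then reads

$$g^{ab}p_ap_b=\frac{\pi^2\alpha'^2}{3}K^2 . \tag{3.5}$$

The coefficient can be confirmed in flat space. The sum of the three orderings of the Veneziano amplitude equals the DBI amplitude times

$$1+\frac{\pi^2\alpha'^2}{24}(s^2+t^2+u^2)+\dots$$

Consider a photon of momentum $p$ crossing a ripple $Z$ of the brane with momentum $p'$. The DBI action gives $p^2=(p\cdot\partial Z)^2$. For forward scattering, $s^2+t^2+u^2=8(p\cdot p')^2$. Averaged over the ripple, the string correction therefore adds $\frac{\pi^2\alpha'^2}{3}[(p\cdot\partial)^2Z]^2$ to the right-hand side. This agrees with (3.5).

For our embedding, $g^{ab}p_ap_b=r^2p_y^2-M^2/r^2$ and $\partial_\zeta=r\,\partial_L$. On the leading mass shell this gives $K=-2LM^2/r^3$. Thus (3.5) becomes

$$r^2p_y^2=E\left(1+\frac{4\pi^2}{3\lambda}\,\sigma E\right).$$

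We equate the resulting mass shift with (2.3) at large $k$, and find

$$b_0\langle\sigma\rangle+b_1\langle\sigma^2\rangle=\frac{4\pi^2}{3}\langle\sigma^2\rangle .$$

By (2.4), $\langle\sigma\rangle$ is constant while $\langle\sigma^2\rangle\to\frac18(3-\ell^2/k^2)$. Hence $b_0=0$ and $b_1=4\pi^2/3$.

### 3.5 Summary

Through order $1/\lambda$, all string corrections to the fluctuation equation are contained in

$$V=1+\frac{a'\sigma}{\sqrt\lambda}+\frac{a_1\sigma+a_2\sigma^2+b_1\sigma E}{\lambda},\qquad b_1=\frac{4\pi^2}{3}. \tag{3.6}$$

Three numbers remain to be found.

## 4 Constraints from the gauge theory

### 4.1 An exact sum rule

We first compute $c(\lambda)$ for all $\lambda$. The quark mass and the source of the flavour current belong to a single background vector multiplet $W$. The generating functional has one ambiguity relevant here, the counterterm $\int d^4x\,d^4\theta\,W^2+\text{c.c.}$ It shifts $\Pi$ by a constant, and it shifts the free energy on the unit four-sphere by a multiple of $m^2$.

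Localization [5,11] gives the order $N$ part of this free energy as

$$F(m)=N\left[\overline{h(m+x)}+\eta(\lambda)\,m^2\right],\qquad h(x)=\log\big[G(1+ix)G(1-ix)\big]. \tag{4.1}$$

Here $G$ is the Barnes function and $\eta$ parametrizes the counterterm. The bar denotes the average over $x$ in the Wigner semicircle of radius $\mu=\sqrt\lambda/2\pi$. We will use the standard formulae

$$h''(0)-h''(x)=\int_0^\infty d\omega\,\frac{4\omega\sin^2\omega x}{\sinh^2\omega}, \tag{4.2}$$

$$h(x)=-x^2\log x+\tfrac32x^2-\tfrac16\log x+O(1)\qquad(x\to\infty). \tag{4.3}$$

The method is to compare the sphere with flat space twice, at zero mass and at large mass.

At $m=0$ the theory is superconformal to the order in $1/N$ at which we work. The part of the generating functional quadratic in $W$ is then fixed by the flavour central charge, up to the counterterm. We choose $\eta(\lambda)$ such that this part is the same as at $\lambda=0$. With this choice the large $Q$ limit of $\Pi$ is independent of $\lambda$. Since the sphere is conformally flat, so is $F''(0)$. Therefore

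$$\eta(\lambda)-\eta(0)=\tfrac12\left[h''(0)-\overline{h''(x)}\right].$$

At large $m$ we integrate out the quarks. Both $\Pi(0)$ and the terms of order $m^2$ in $F$ come from the effective prepotential, which is proportional to $W^2(\log W+\text{const})$. A change in the constant acts on both in the same way as a shift of $\log m$. By (4.3),

$$F\to Nm^2\left(-\log m+\eta+\tfrac32\right).$$

Hence $\Pi(0)=-\log m+\eta(\lambda)$, up to a constant independent of $\lambda$.

It follows from (2.6) that $c(\lambda)=\eta(\lambda)-\eta(0)$. Using (4.2) and $\overline{\cos2\omega x}=J_1(2\mu\omega)/\mu\omega$, we obtain

$$c(\lambda)=\int_0^\infty\frac{\omega\,d\omega}{\sinh^2\omega}\left[1-\frac{J_1(2\mu\omega)}{\mu\omega}\right],\qquad \mu=\frac{\sqrt\lambda}{2\pi}. \tag{4.4}$$

This is a sum rule for the vector mesons. Let $\varrho(s)$ be the spectral density of $\Pi$, normalized to one in the massless theory, and let $\varrho_0$ be its value for free quarks of mass $m$. Then

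$$\lim_{Q\to\infty}\int\frac{ds}{s}\,\frac{Q^2}{s+Q^2}\,\big[\varrho(s)-\varrho_0(s)\big]=2c(\lambda).$$

A sum rule of similar form for the Coulomb branch of $\mathcal N=4$ theory was recently obtained in [14], by a different argument based on a large-charge limit.

To expand (4.4) at strong coupling we use its Mellin-Barnes representation,

$$c=-\frac12\int_{\mathrm{Re}\,v=-1}\frac{dv}{2\pi i}\left(\frac\mu2\right)^{-v}\frac{\Gamma(v/2)\,\Gamma(2-v)\,\zeta(1-v)}{\Gamma(2-v/2)} .$$

The only poles to the right of the contour are at $v=0$ and $v=2$. Up to terms smaller than any power of $1/\lambda$,

$$c(\lambda)=\log\frac{\sqrt\lambda}{4\pi}+\gamma+\frac12+\frac{2\pi^2}{3\lambda}. \tag{4.5}$$

We now compute $c$ from the brane. The corrections in (3.6) vanish for $L=0$, so the large $Q$ limit of $\Pi$ is that of section 2.2. At $Q=0$ we have $\phi=1$ and $\Pi(0)=\int d\rho\,\rho^3r^{-4}V$. The measure $d\rho\,\rho^3r^{-4}$ equals $(1-\sigma)\,d\sigma/2\sigma$ on $0<\sigma<1$. This gives

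$$c(\lambda)=\log\frac{\sqrt\lambda}{4\pi}+\gamma+\frac12+\frac{a'}{4\sqrt\lambda}+\frac1\lambda\left(\frac{a_1}4+\frac{a_2}{12}\right).$$

The first three terms come from the DBI action and agree with (4.5) with no adjustable parameter. The others require

$$a'=0,\qquad 3a_1+a_2=8\pi^2 . \tag{4.6}$$

### 4.2 The first power correction

#### 4.2.1 The brane computation

The coefficient $d(\lambda)$ follows from (2.7) by first-order perturbation theory in $L^2$. We have

$$\frac V{r^4}=\frac1{\rho^4}\left[1+\frac{L^2}{\rho^2}\left(-2+\frac{a_1}\lambda-\frac{b_1}\lambda\frac{Q^2}{\rho^2}\right)+O(L^4)\right].$$

We insert $\phi=\tau K_1(\tau)$ and use $\int_0^\infty\tau^3K_1^2\,d\tau=\frac23$ and $\int_0^\infty\tau^5K_1^2\,d\tau=\frac85$. The result is

$$d(\lambda)=\frac{16\pi^2}{3\lambda}\left[1+\frac1\lambda\left(\frac{6b_1}5-\frac{a_1}2\right)\right]. \tag{4.7}$$

#### 4.2.2 A Ward identity

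Let $\mathcal C$ be the dimension two primary of the current multiplet, and $\mathcal M$ the dimension three operator which couples to $m$. By supersymmetry $\langle\mathcal C\mathcal C\rangle$ is proportional to $\Pi$. So $d$ is given by the correlator $\langle\mathcal C\bar{\mathcal M}\mathcal C\mathcal M\rangle$ of the massless theory, integrated over the two mass insertions.

For an abelian flavour symmetry, the connected correlator $\langle\mathcal{CCCC}\rangle$ is a fixed polynomial times a reduced correlator $\mathcal H(x_1,\dots,x_4)$. This is (2.10) and (2.11) of [7] with vanishing structure constants. The function $\mathcal H$ is symmetric and has conformal weight three at each point.

To obtain the other components we use chiral superspace. Schematically $W=m+\theta\theta\,Y+\dots+\theta^4\,\Box\bar m$, where $Y$ is the source of $\mathcal C$. Adapting a construction familiar from $\mathcal N=4$ theory [18], the quartic generating functional is

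$$\Gamma_4\propto\int\prod_id^4x_i\;\mathcal H\int d^4\epsilon\,d^4\xi\;\prod_{i=1}^4W(x_i,\,\epsilon+x_i\xi). \tag{4.8}$$

This expression is invariant under the bosonic symmetries and under the eight supercharges which act as $\theta\to\theta+\epsilon+x\xi$. Written as an integral over all sixteen $\theta_i$, its kernel has Grassmann degree eight. The variation of the kernel under any other supercharge would be an invariant of the eight shifts with degree nine, and so it vanishes.

The $Y^4$ term of (4.8) contains an $8\times8$ determinant. For coplanar points it splits into two $4\times4$ determinants, each of which vanishes when a spacetime cross ratio equals the $SU(2)_R$ cross ratio. This is the polynomial of [7]. Since the correlator of four half-BPS primaries determines that of the full multiplets [19], (4.8) is established.

Now select $\Box\bar m$ at $x_2$, $m$ at $x_4$, and $Y$ at $x_1$ and $x_3$. The factor $\theta_2^4$ sets $\epsilon=-x_2\xi$, and the $\xi$ integral then gives $x_{12}^2x_{23}^2\,Y_1\cdot Y_3$. Hence

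$$\langle\mathcal C(x_1)\bar{\mathcal M}(x_2)\mathcal C(x_3)\mathcal M(x_4)\rangle\propto\Box_2\left(x_{12}^2x_{23}^2\,\mathcal H\right).$$

The integral over $x_2$ is a surface term at infinity. With $e$ a unit vector, we find

$$d(\lambda)\propto\int d^4x_4\;\lim_{x_2\to\infty}|x_2|^6\,\mathcal H(0,x_2,e,x_4). \tag{4.9}$$

The constant of proportionality is independent of $\lambda$, because the normalization of the current multiplet is.

At strong coupling $\mathcal H$ is a sum of contact Witten diagrams. It is only logarithmically singular when two points collide, and the integrals converge. Contact terms or condensates could contribute at order $m^2$ only through operators of dimension two. At strong coupling the candidates are closed string operators, whose contribution is suppressed by $1/N$.

#### 4.2.3 The four-point function

In Mellin form,

$$\mathcal H\propto\int\frac{d\delta_1d\delta_2}{(2\pi i)^2}\,\frac{\mathcal A\;\Gamma(\delta_1)^2\Gamma(\delta_2)^2\Gamma(\delta_3)^2}{(x_{12}^2x_{34}^2)^{\delta_1}(x_{13}^2x_{24}^2)^{\delta_2}(x_{14}^2x_{23}^2)^{\delta_3}},\qquad \sum_i\delta_i=3 .$$

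The Mellin variables $s,t,u$ are the three quantities $2-2\delta_i$. The colour-ordered amplitude is given in (4.11), (4.12) and (4.16) of [8] as

$$-\frac2{st}+\frac{48\zeta(2)}\lambda-\frac{384\zeta(3)\,u}{\lambda^{3/2}}+\frac{384\zeta(2)^2}{\lambda^2}\left(4u^2-7st+3u+6\right)+\dots$$

The abelian amplitude is the sum of the three orderings. The poles and the linear terms cancel, leaving

$$\mathcal A=\frac{24\pi^2}\lambda\left[1+\frac{8\pi^2}{3\lambda}\Big(5\sum_i\delta_i^2-12\Big)+O(\lambda^{-3/2})\right]. \tag{4.10}$$

The computation in [8] was done for an orientifold of our theory, but (4.10) applies here as well. Its leading and quadratic terms are fixed by the flat-space disc amplitude. Its subleading constants are fixed by the general relation [6] between $\mathcal H$ and $F''''(0)$, together with the absence of power corrections to $F''''(0)$. In our theory (4.1) and (4.2) give

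$$-F''''(0)=\frac{8N}\mu\int_0^\infty d\omega\,\frac{\omega^2J_1(2\mu\omega)}{\sinh^2\omega}\simeq\frac{16\pi^2N}\lambda .$$

There are again no power corrections, because $\omega^2/\sinh^2\omega$ is even. This is the planar term in (3.13) of [7], with $N$ colours in place of $2N$.

We now insert the Mellin form into (4.9), with $0<\mathrm{Re}\,\delta_2<1$ and $\mathrm{Re}\,\delta_{1,3}<2$. The $x_4$ integral is a one-loop bubble. It leaves $\mathcal A$ integrated against the weight

$$\Gamma(\delta_1)\Gamma(2-\delta_1)\,\Gamma(\delta_3)\Gamma(2-\delta_3)\,\frac{\Gamma(\delta_2)\Gamma(1-\delta_2)}{\delta_2}.$$

The $\delta_1$ integral is done by Barnes' first lemma. It gives the weight $\frac16\Gamma(\delta_2)^2\Gamma(1-\delta_2)\Gamma(3-\delta_2)$. An insertion of $\delta_1\delta_3$ multiplies this by $\frac15(3-\delta_2)(4-\delta_2)$. So we may replace

$$\sum_i\delta_i^2=\delta_2^2+(3-\delta_2)^2-2\delta_1\delta_3\;\longrightarrow\;\tfrac15\left(8\delta_2^2-16\delta_2+21\right).$$

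A second use of the lemma shows that the normalized averages of $\delta_2$ and $\delta_2^2$ are $\frac34$ and $\frac9{20}$. The average of $\sum_i\delta_i^2$ is therefore $\frac{63}{25}$. Taking the leading coefficient from (4.7), we have

$$d(\lambda)=\frac{16\pi^2}{3\lambda}\left[1+\frac{8\pi^2}{5\lambda}+O(\lambda^{-3/2})\right]. \tag{4.11}$$

### 4.3 Summary

Comparing (4.7) with (4.11) gives $\frac65b_1-\frac12a_1=\frac85\pi^2$. Since $b_1=4\pi^2/3$, we find $a_1=0$. Then (4.6) gives $a_2=8\pi^2$. The corrected fluctuation equation is

$$-\Delta\phi=\frac{M^2}{r^4}\left[1+\frac{4\pi^2}{3\lambda}\,\frac{L^2(M^2+6L^2)}{r^4}+O(\lambda^{-3/2})\right]\phi . \tag{4.12}$$

## 5 The meson spectrum at order $1/\lambda$

### 5.1 Masses

We insert (4.12) into (2.3) and use $M^2=4L^2(k+1)(k+2)$ in the correction. This gives

$$\frac{\delta M^2}{M^2}=-\frac{8\pi^2}{3\lambda}\,(2k^2+6k+7)\,\langle\sigma^2\rangle .$$

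With (2.4), this is the result (1.2) and (1.3). By supersymmetry it holds for all the scalars, vectors and fermions in the multiplet $(n,\ell)$. The lowest values are as follows.

| $(n,\ell)$ | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(2,0)$ | $(1,1)$ | $(0,2)$ |
|---|---|---|---|---|---|---|
| $\kappa_{n\ell}$ | $28/5$ | $100/7$ | $80/7$ | $132/5$ | $24$ | $20$ |

Since $\ell\le k$, every $\kappa_{n\ell}$ is positive. The DBI action therefore overestimates all the masses.

At fixed $k$, $\kappa_{n\ell}$ decreases strictly with $\ell$. Each $SO(5)$ level thus splits into $k+1$ distinct levels, and the purely radial excitation is the lightest. The first splitting is

$$M^2(0,1)-M^2(1,0)=\frac{1920\,\pi^4}{7}\,\frac{m^2}{\lambda^2}+O(\lambda^{-5/2}).$$

Mass ratios, which are the quantities usually compared with QCD, now depend on the coupling. For example,

$$\frac{M^2(1,0)}{M^2(0,0)}=3\left(1-\frac{304\pi^2}{35\lambda}+\dots\right).$$

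The coefficients are large. The correction to the squared mass of the lightest meson is already ten per cent at $\lambda\approx550$, that is at $g_sN\approx44$.

### 5.2 An independent check

We have not used the slope of $\Pi$ at $Q=0$. Define $I(\rho)=\int_0^\rho d\rho\,\rho^3r^{-4}V|_{Q=0}$. For $a'=a_1=0$ this is

$$I=\tfrac12(\sigma-1-\log\sigma)+\frac{a_2}{12\lambda}(1-\sigma)^2(1+2\sigma).$$

To first order in $Q^2$ the solution is $\phi=1-Q^2\int_\rho^\infty d\rho\,I/\rho^3$. It follows that

$$\frac{d\Pi}{dQ^2}\bigg|_{0}=-\int_0^\infty\frac{I^2}{\rho^3}\,d\rho-\frac{b_1}{12\lambda L^2}=-\frac1{L^2}\left[\frac18+\frac1\lambda\left(\frac{a_2}{36}+\frac{b_1}{12}\right)\right].$$

With our values of $a_2$ and $b_1$,

$$\frac{d\Pi}{dQ^2}\bigg|_{0}=-\frac1{m^2}\left(\frac\lambda{32\pi^2}+\frac1{12}\right). \tag{5.1}$$

The string correction $-1/12m^2$ is exactly the slope of the free result (2.5).

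This is what anomaly matching leads one to expect. The slope is the coefficient of $\int d^4\theta\,d^4\bar\theta\,\log W\log\bar W$, which is the supersymmetric form of the Wess-Zumino action [20] for the dilaton $\log|W|$. It should then be proportional to the coefficient of $\log m$ in the sphere free energy. By (4.1) and (4.3), that coefficient is

$$-N\left(\frac16+\frac\lambda{16\pi^2}\right).$$

Fixing the constant of proportionality in the free theory reproduces both terms of (5.1). We have not proved this matching in the presence of the running gauge coupling, and it plays no part in our derivation. It tests a combination of $a_2$ and $b_1$ different from those used above.

## 6 Conclusion

We have determined the D3/D7 meson spectrum through relative order $1/\lambda$. Covariance and supersymmetry reduce the unknown corrections to the brane action to a few numbers. These are fixed by the stretching of a classical string, by the sum rule (4.4), and by the four-point function of the massless theory. The outcome is the simple equation (4.12). It shows that the $SO(5)$ degeneracy is broken already in the planar limit, and it gives a quantitative measure of the error made by working at infinite coupling.

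Our analysis is restricted to the probe limit and relies on $\mathcal N=2$ supersymmetry, so it does not extend directly to the backgrounds with chiral symmetry breaking. At order $\lambda^{-3/2}$ more coefficients appear, and we have not determined them. The sum rule holds at every coupling, and can be used to test any future interpolation between these deeply bound mesons and the hydrogen-like states at weak coupling.
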